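\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Ba}{\boldsymbol{a}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BR}{\boldsymbol{R}}
\newcommand{\bBU}{\bar{\boldsymbol{U}}}
\newcommand{\hv}{\hat{\boldsymbol{v}}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}

\begin{document}

\title[Optimal force for steady flows in a pipe]
{The optimal size of the external force for axisymmetric steady Navier-Stokes flows near the Hagen-Poiseuille flow}
\author{Claude}
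\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier-Stokes system in an infinite circular pipe with no-slip wall and flux $\Phi\geq 0$. Every axisymmetric force with $L^2$ norm at most $\varepsilon_0(1+\Phi)$ is shown to produce exactly one axisymmetric solution within $H^2$ distance $c_0(1+\Phi)$ of the Hagen-Poiseuille flow. Here $\varepsilon_0$ and $c_0$ are absolute constants. Wang and Xie had treated forces of size $\Phi^{1/96}$. The exponent $1$ is optimal: for every large flux we construct a smooth force of size $O(\Phi)$ with two different solutions at distance $O(\Phi)$ from the Hagen-Poiseuille flow. The positive result rests on an $H^2$ estimate for the linearized problem which is uniform in the flux, and on a bilinear estimate which gains a full power of the flux. The counterexample contains a small vortex dipole at rest near the wall.
\end{abstract}

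\maketitle

\section{Introduction and Main Results}

Steady viscous flow through a long pipe is one of the basic configurations of fluid mechanics. Let $B$ be the unit disk and $\Omega=B\times\R$, with cylindrical coordinates $(r,\theta,z)$. We consider the problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&(\Bu\cdot\nabla)\Bu-\Delta\Bu+\nabla p=\BF,\quad \operatorname{div}\Bu=0\quad\text{in }\Omega,\\
&\Bu=0\quad\text{on }\partial\Omega,\qquad \int_B u^z(x,y,z)\,dxdy=\Phi,
\end{aligned}
\right.
\end{equation}
where the force $\BF$ and the flux $\Phi\geq0$ are given. For $\BF=0$ it is solved by the Hagen-Poiseuille flow
\[
\bBU=\bar U(r)\Be_z,\qquad \bar U(r)=\frac{2\Phi}{\pi}(1-r^2).
\]

Leray's problem asks for solutions in a nozzle which approach such shear flows at infinity. Amick \cite{Amick} solved it for small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, but could identify their behavior at infinity only for small flux; see also \cite{Galdi}. The difficulty is already present in \eqref{NS}, since the energy method does not control $\Bu-\bBU$ when $\Phi$ is large.

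Wang and Xie \cite{WX1} overcame this in the axisymmetric class. They proved that the solution $\Bv$ of the linearized problem satisfies
\begin{equation}\label{oldlinear}
\|\Bv\|_{H^{5/3}(\Omega)}\leq C\|\BF\|_{L^2(\Omega)},\qquad
\|\Bv\|_{H^2(\Omega)}\leq C(1+\Phi^{1/4})\|\BF\|_{L^2(\Omega)},
\end{equation}
and they solved \eqref{NS} for forces below a threshold independent of $\Phi$. In \cite{WX2} they showed that the threshold grows with the flux. If $\Phi$ is large and $\|\BF\|_{L^2}\leq\Phi^{1/96}$, then there is a unique axisymmetric solution with
\begin{equation}\label{oldclass}
\|\Bu-\bBU\|_{H^{19/12}(\Omega)}\leq C\Phi^{1/96},\qquad \|u^r\|_{L^2(\Omega)}\leq\Phi^{-15/32},
\end{equation}
and it satisfies $\|\Bu-\bBU\|_{H^2}\leq C\Phi^{7/24}$. For Navier boundary conditions they later reached the exponent $1/40$ in the infinite pipe \cite{WX4} and $1/32$ in a periodic pipe \cite{WX3}. Planar channels are treated in \cite{SWX1,GGKRS}. For $\BF=0$, Sha, Wang and Xie \cite{SWX2} recently proved that $\bBU$ is the only bounded axisymmetric solution with $u^z\geq0$.

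The purpose of this paper is to determine the optimal exponent in the theorem of \cite{WX2}. Our first result shows that the force may be proportional to the flux.

\begin{theorem}\label{main1}
There are absolute constants $\varepsilon_0,c_0,C>0$ with the following property. Let $\Phi\geq0$, and let $\BF\in L^2(\Omega)$ be axisymmetric with
\begin{equation}\label{assumpF}
\|\BF\|_{L^2(\Omega)}\leq\varepsilon_0(1+\Phi).
\end{equation}
Then \eqref{NS} has exactly one axisymmetric solution $\Bu$ such that
\begin{equation}\label{ball}
\|\Bu-\bBU\|_{H^2(\Omega)}\leq c_0(1+\Phi).
\end{equation}
This solution satisfies
\begin{equation}\label{mainest}
\|\Bu-\bBU\|_{H^2(\Omega)}+(1+\Phi)^{\frac12}\|\partial_z\Bu\|_{L^2(\Omega)}+(1+\Phi)^{\frac56}\|u^r\|_{L^2(\Omega)}\leq C\|\BF\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

Our second result shows that Theorem \ref{main1} is false if $\varepsilon_0$ and $c_0$ are replaced by a large constant.

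\begin{theorem}\label{main2}
There are constants $\Phi_0$ and $C_*$ such that the following holds for every $\Phi\geq\Phi_0$. For some axisymmetric $\BF\in C_c^\infty(\Omega)$ with $F^\theta=0$, the problem \eqref{NS} has two different axisymmetric solutions $\Bu_1,\Bu_2$ without swirl, and
\begin{equation}\label{twosol}
\|\BF\|_{L^2(\Omega)}+\|\Bu_1-\bBU\|_{H^2(\Omega)}+\|\Bu_2-\bBU\|_{H^2(\Omega)}\leq C_*\Phi.
\end{equation}
If $\BF$ is only required to lie in $L^2(\Omega)$, then $\|\Bu_1-\Bu_2\|_{H^2(\Omega)}$ can in addition be made arbitrarily small.
\end{theorem}

We make some comments on these results.

\begin{remark}
Consider the assertion that, for all large $\Phi$, each axisymmetric force with $\|\BF\|_{L^2}\leq\Phi^\gamma$ has exactly one axisymmetric solution with $\|\Bu-\bBU\|_{H^2}\leq C\Phi^\gamma$, where $C$ is the constant in \eqref{mainest}. It is true for every $\gamma<1$ and false for every $\gamma>1$. By the last part of Theorem \ref{main2}, even local uniqueness fails at the size $C_*\Phi$.
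\end{remark}

\begin{remark}
The estimate \eqref{mainest} improves both bounds in \eqref{oldclass} and removes the loss $\Phi^{1/4}$ from the $H^2$ bound. The uniqueness class \eqref{ball} contains no separate condition on $u^r$.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not prove uniqueness outside the ball \eqref{ball}. For $\BF=0$ this is the Liouville problem studied in \cite{SWX2}, without their sign condition. We also do not prove that a solution with $\Bu-\bBU\in H^2(\Omega)$ exists for every force and every flux.
\end{remark}

The exponent $1$ has a simple heuristic explanation. At distance $\Phi^{-1/2}$ from the wall the velocity is of order $\Phi^{1/2}$, so the local Reynolds number is of order one. A force of amplitude $\Phi^{3/2}$ in a ring of that thickness changes the flow there completely, and its $L^2$ norm is of order $\Phi$.

Several ingredients of our proof come from earlier work. The identity \eqref{imag}, the layer thickness $(\Phi|\xi|)^{-1/3}$ at frequency $\xi$, and the division into frequency ranges are from \cite{WX1}. The idea of exploiting the smallness of $u^r$ and $\partial_z\Bu$ in the nonlinear term is from \cite{WX2}. We replace the construction of boundary layers in \cite{WX1} by an estimate of the vorticity in terms of its value on the wall. We also use a family of norms whose parameter can be adapted to the solution, which gives uniqueness in the whole ball \eqref{ball}.

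The classical examples of non-uniqueness, such as that of Yudovich \cite{Yudovich}, rely on an instability of rotating flows. Ours uses the Lamb-Chaplygin dipole \cite{Lamb,MvH}, an Euler flow which stays at rest in a uniform stream. A relatively weak force maintains the dipole against viscosity and shear. The same force, acting on the undisturbed stream, produces only a small wake.

The paper is organized as follows. Section \ref{secnorm} introduces the perturbation system and the norms. The linearized problem is studied in Section \ref{seclinear}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{secnonlinear} and \ref{secnonunique}. Two elementary lemmas are proved in Appendix \ref{app}.

\section{Perturbation system and weighted norms}\label{secnorm}

\subsection{Formulation}
Put $\rho=1-r^2$ and $\kappa=2\Phi/\pi$, so that $\bar U=\kappa\rho$. The letters $C$ and $c$ denote positive absolute constants. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\|\cdot\|_B$ and $\langle f,g\rangle=\int_Bf\cdot\bar g$ for the norm and the inner product of $L^2(B)$.

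Let $V$ be the space of axisymmetric divergence free fields in $H^2(\Omega)\cap H^1_0(\Omega)$. The flux of such a field is independent of $z$ and square integrable in $z$, so it vanishes. In terms of $\Bv=\Bu-\bBU\in V$, the problem \eqref{NS} reads
\begin{equation}\label{perturb}
L\Bv+\Bv\cdot\nabla\Bv+\nabla P=\BF,\qquad L\Bv:=-\Delta\Bv+\bar U\partial_z\Bv+\bar U'v^r\Be_z.
\end{equation}
Gradients can be absorbed in the pressure. We therefore measure axisymmetric forces by
\[
[\BF]=\inf\{\|\BF-\nabla q\|:\ q\text{ axisymmetric},\ \nabla q\in L^2(\Omega)\}.
\]

Let $\hv(\cdot,\xi)$ be the unitary Fourier transform of $\Bv\in V$ in $z$. Let $\nabla_\xi=(\partial_x,\partial_y,i\xi)$ and $\Delta_\xi=\partial_x^2+\partial_y^2-\xi^2$. For almost every $\xi$ we have $\hv\in H^2(B)\cap H^1_0(B)$ and
\begin{equation}\label{div}
(r\hat v^r)'=-i\xi r\hat v^z,
\end{equation}
where the prime denotes $d/dr$. Define
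\[
h(\xi)=\|\Delta_\xi\hv\|_B,\qquad m(\xi)=\|\rho^{1/2}\hv\|_B.
\]
Integration by parts and elliptic regularity in $B$ give
\begin{equation}\label{basic}
\|\nabla_\xi\hv\|_B^2\leq h\|\hv\|_B,\qquad
\|\hv\|_{H^2(B)}+|\xi|\|\nabla_\xi\hv\|_B+\xi^2\|\hv\|_B\leq Ch.
\end{equation}
In particular $\|h\|_{L^2(\R)}$ is equivalent to $\|\Bv\|_{H^2(\Omega)}$. Lemma \ref{lemA1} and \eqref{basic} imply
\begin{equation}\label{interp}
\|\hv\|_B\leq Ch^{\frac15}m^{\frac45},\qquad |\xi|\|\hv\|_B\leq Ch^{\frac13}(|\xi|m)^{\frac23}.
\end{equation}

\subsection{A family of norms}
For $\lambda\geq1$ set
\[
g_\lambda(\xi)=h+(\lambda|\xi|)^{\frac56}m+\lambda^{\frac34}|\xi|m,\qquad \|\Bv\|_\lambda=\|g_\lambda\|_{L^2(\R)}.
\]
Each $\|\cdot\|_\lambda$ is an equivalent norm on $V$. For $K\geq1$,
\begin{equation}\label{compare}
c\|\Bv\|_{H^2}\leq\|\Bv\|_1\leq C\|\Bv\|_{H^2},\qquad \|\Bv\|_\lambda\leq\|\Bv\|_{K\lambda}\leq K^{\frac56}\|\Bv\|_\lambda.
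\end{equation}
For $\lambda\geq0$ define the length
\[
\delta_\lambda(\xi)=\min\{1,\ (\lambda|\xi|)^{-\frac13},\ |\xi|^{-1}\}.
\]
If $\lambda\geq1$, then \eqref{basic} and the first inequality in \eqref{interp} yield
\begin{equation}\label{scale}
\|\hv\|_B\leq C\delta_\lambda^2g_\lambda,\qquad \|\nabla_\xi\hv\|_B\leq C\delta_\lambda g_\lambda.
\end{equation}

\begin{lemma}\label{embed}
For $\Bv\in V$ and $\lambda\geq1$,
\begin{align}
\big\|\sup_z|\nabla\Bv|\big\|_B+\|\rho^{-\frac12}\Bv\|_{L^\infty(\Omega)}&\leq C\lambda^{-\frac14}\|\Bv\|_\lambda,\label{embA}\\
\sup_r\|v^r(r,\cdot)\|_{L^2(\R)}+\|\rho^{\frac12}\partial_z\Bv\|&\leq C\lambda^{-\frac34}\|\Bv\|_\lambda.\label{embB}
\end{align}
Moreover, for $r\geq1/2$,
\begin{equation}\label{embC}
|\Bv(r,z)|\leq C\lambda^{-\frac12}\big(\log(2+\lambda\rho^2)\big)^{\frac12}\|\Bv\|_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_\lambda$ and $g=g_\lambda$. Splitting the integral at $|\xi|=\lambda^{1/2}$ gives $\int\delta^2d\xi\leq C\lambda^{-1/2}$. By Fourier inversion, Minkowski's inequality and \eqref{scale},
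\[
\big\|\sup_z|\nabla\Bv|\big\|_B\leq C\int\delta g\,d\xi\leq C\lambda^{-\frac14}\|\Bv\|_\lambda.
\]
The function $|\hv|$ is radial and vanishes at $r=1$. Integrating along a radius, we find for $r\geq1/2$
\begin{equation}\label{pointwise}
|\hv(r)|^2\leq C\min\{\|\hv\|_B\|\nabla_\xi\hv\|_B,\ \rho\|\nabla_\xi\hv\|_B^2\}\leq C\min\{\delta^3,\rho\delta^2\}g^2.
\end{equation}
For $r\leq1/2$, Agmon's inequality gives $|\hv|^2\leq C\|\hv\|_B\|\hv\|_{H^2(B)}\leq C\delta^2g^2$. Thus $|\hv|\leq C\rho^{1/2}\delta g$ in all of $B$, and \eqref{embA} follows by integration in $\xi$.

With the substitution $t=\lambda\rho^3|\xi|$ on $\{|\xi|\leq\lambda^{1/2}\}$ we obtain
\[
\int\min\{\delta^3,\rho\delta^2\}\,d\xi\leq\frac1\lambda+\frac2\lambda\int_0^{(\lambda\rho^2)^{3/2}}\min\{t^{-1},t^{-\frac23}\}\,dt\leq\frac C\lambda\log(2+\lambda\rho^2).
\]
Together with \eqref{pointwise} this proves \eqref{embC}.

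The bound for $\rho^{1/2}\partial_z\Bv$ is part of the definition of the norm. By Lemma \ref{lemA2}, for every $r$,
\[
|\hat v^r(r)|^2\leq C\xi^2m^2+C|\xi|^{\frac32}m\|\hv\|_B\leq C\lambda^{-\frac32}g^2.
\]
Here we used $m\leq(\lambda|\xi|)^{-5/6}g$ and $\|\hv\|_B\leq C(\lambda|\xi|)^{-2/3}g$. Plancherel's theorem completes the proof of \eqref{embB}.
\end{proof}

\section{Uniform estimates for the linearized problem}\label{seclinear}

In this section we study
\begin{equation}\label{linear}
L\Bv+\nabla P=\BF,\qquad\Bv\in V.
\end{equation}
By \cite[Theorem 1.1]{WX1}, this problem has a solution for every $\Phi\geq0$ and every axisymmetric $\BF\in L^2(\Omega)$. We use only this existence statement, and not the bounds \eqref{oldlinear}.

\begin{pro}\label{prolinear}
The solution $\Bv=\mT\BF$ of \eqref{linear} is unique, and
\begin{equation}\label{H2}
\|\Bv\|_{H^2(\Omega)}\leq C[\BF].
\end{equation}
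If $\Phi>0$, then for every $\lambda\geq1$,
\begin{equation}\label{lambdaest}
\|\Bv\|_\lambda\leq C\Big(\|\Bv\|_{H^2(\Omega)}+\frac\lambda\Phi[\BF]\Big).
\end{equation}
Consequently $\|\mT\BF\|_{1+\Phi}\leq C[\BF]$ for all $\Phi\geq0$. If $F^\theta=0$, then $v^\theta=0$.
\end{pro}

\begin{proof}
After a change of the pressure, it suffices to prove the estimates with $\|\BF\|$ in place of $[\BF]$. For almost every $\xi\neq0$,
\begin{equation}\label{fourier}
-\Delta_\xi\hv+i\kappa\xi\rho\hv-2\kappa r\hat v^r\Be_z+\nabla_\xi\hat P=\hat\BF,
\end{equation}
with $\hat P\in H^1(B)$ radial. Put
\[
\delta=\delta_\Phi(\xi),\qquad \gamma=\|\hat\BF\|_B,\qquad M=\delta^{-2}\|\hv\|_B.
\]
Note that $\Phi|\xi|\leq\delta^{-3}$ and $|\xi|\leq\delta^{-1}$. The proof has four steps.

\emph{Step 1. Energy identities.} Take the inner product of \eqref{fourier} with $\hv$. With $f=r\hat v^r$, the relation \eqref{div} gives
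\[
\langle r\hat v^r,\hat v^z\rangle=-\frac{2\pi i}{\xi}\int_0^1f\bar f'\,dr.
\]
This number is real, because $f(0)=f(1)=0$. Hence the imaginary and real parts yield
\begin{align}
\kappa\xi m^2&=\Im\langle\hat\BF,\hv\rangle,\label{imag}\\
\|\nabla_\xi\hv\|_B^2&\leq\gamma\|\hv\|_B+2\kappa\|\hat v^r\|_B\|\hv\|_B.\label{real}
\end{align}

\emph{Step 2. Second derivatives.} We claim that
\begin{equation}\label{hM}
h\leq C(\gamma+M).
\end{equation}
Write $\hv=\hv^*+\hat v^\theta\Be_\theta$. Then $h^2=h_*^2+h_\theta^2$, where $h_*=\|\Delta_\xi\hv^*\|_B$ and $h_\theta=\|\Delta_\xi(\hat v^\theta\Be_\theta)\|_B$. For a function $\varphi(r)$ let
\[
\mD\varphi=\nabla_\xi\times(\varphi\Be_\theta)=-i\xi\varphi\,\Be_r+r^{-1}(r\varphi)'\Be_z.
\]
The vorticity $\omega=i\xi\hat v^r-(\hat v^z)'$ satisfies $\omega\Be_\theta\in H^1(B)$ and $-\Delta_\xi\hv^*=\mD\omega$. Set
\[
\chi(r)=\max\{0,\,1-2(1-r)/\delta\},\qquad\varphi=\omega-\omega(1)\chi.
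\]
Then $\varphi\Be_\theta\in H^1_0(B)$, so $\mD\varphi$ is orthogonal to $\nabla_\xi\hat P$. By \eqref{div}, the curl of $i\kappa\xi\rho\hv^*-2\kappa r\hat v^r\Be_z$ is $i\kappa\xi\rho\,\omega\Be_\theta$. Testing \eqref{fourier} with $\mD\varphi$ therefore gives
\[
\langle\mD\omega,\mD\varphi\rangle+i\kappa\xi\langle\rho\omega,\varphi\rangle=\langle\hat\BF,\mD\varphi\rangle.
\]
We insert $\omega=\varphi+\omega(1)\chi$ and take the real part. The term $i\kappa\xi\langle\rho\varphi,\varphi\rangle$ drops out, and
\[
\|\mD\varphi\|_B^2\leq\big(\gamma+|\omega(1)|\|\mD\chi\|_B\big)\|\mD\varphi\|_B+\kappa|\xi||\omega(1)|\int_B\rho\chi|\varphi|.
\]
We have $\|\mD\chi\|_B\leq C\delta^{-1/2}$. Also $|\varphi(r)|\leq C(1-r)^{1/2}\|\mD\varphi\|_B$ for $r\geq1/2$, so the last integral is at most $C\delta^{5/2}\|\mD\varphi\|_B$. Since $\kappa|\xi|\leq\delta^{-3}$, it follows that
\[
h_*=\|\mD\omega\|_B\leq\gamma+C\delta^{-\frac12}|\omega(1)|.
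\]
The trace inequality and \eqref{basic} give
\[
|\omega(1)|\leq C\|\nabla_\xi\hv\|_B^{\frac12}\|\hv\|_{H^2(B)}^{\frac12}\leq C\|\hv\|_B^{\frac14}h^{\frac34}.
\]
Therefore $h_*\leq\gamma+CM^{1/4}h^{3/4}$.

Next test \eqref{fourier} with $-\Delta_\xi(\hat v^\theta\Be_\theta)$, which has only an azimuthal component. Integrate by parts in the convection term and take the real part. Only the term containing $\nabla\rho$ survives from the convection, and so
\[
h_\theta^2\leq\gamma h+2\kappa|\xi|\|\hv\|_B\|\nabla_\xi\hv\|_B\leq\gamma h+CM^{\frac32}h^{\frac12}.
\]
Now \eqref{hM} follows from Young's inequality.

\emph{Step 3. The bound $M\leq C\gamma$.} Let $\epsilon\in(0,1)$ be a small absolute constant. Suppose first that $\Phi|\xi|<\epsilon\delta^{-3}$. Then $\delta=\min\{1,|\xi|^{-1}\}$, and Poincar\'e's inequality gives $\|\nabla_\xi\hv\|_B\geq c\delta^{-1}\|\hv\|_B$. By Lemma \ref{lemA2},
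\[
\|\hat v^r\|_B\leq C\min\{|\xi|,1\}\|\hv\|_B=C|\xi|\delta\|\hv\|_B.
\]
So the last term in \eqref{real} is at most $C\epsilon\delta^{-2}\|\hv\|_B^2$. We fix $\epsilon$ so that it can be absorbed, and obtain $M\leq C\gamma$.

Suppose next that $\Phi|\xi|\geq\epsilon\delta^{-3}$. Then \eqref{imag} gives $\delta^{-5}m^2\leq C\gamma M$. By \eqref{interp} and \eqref{hM},
\[
M^5\leq Ch(\delta^{-5}m^2)^2\leq C(\gamma+M)\gamma^2M^2.
\]
Again $M\leq C\gamma$. Hence $h\leq C\gamma$ in both cases. This proves \eqref{H2} and uniqueness. The field $v^\theta\Be_\theta$ solves \eqref{linear} with the force $F^\theta\Be_\theta$, so it vanishes if $F^\theta=0$.

\emph{Step 4. The weighted terms.} By \eqref{imag} we have $\Phi|\xi|m^2\leq C\gamma\|\hv\|_B$. Inserting each of the inequalities \eqref{interp} and solving for $m$, we get
\[
(\lambda|\xi|)^{\frac56}m\leq C\Big(\frac{\lambda\gamma}\Phi\Big)^{\frac56}h^{\frac16},\qquad
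\lambda^{\frac34}|\xi|m\leq C\Big(\frac{\lambda\gamma}\Phi\Big)^{\frac34}h^{\frac14}.
\]
Thus $g_\lambda\leq C(h+\lambda\gamma/\Phi)$, which is \eqref{lambdaest}. The bound for $\|\mT\BF\|_{1+\Phi}$ follows from \eqref{H2} and \eqref{lambdaest} if $\Phi\geq1$, and from \eqref{H2} and \eqref{compare} if $\Phi\leq1$.
\end{proof}

The weighted terms are smaller when the force acts away from the wall. This is needed only for Theorem \ref{main2}.

\begin{pro}\label{prointerior}
Let $\Phi>0$ and $\lambda\geq1$. If $\BF$ is supported in $\{|z|\leq\ell,\ \rho\geq d\}$, then
\[
\|\mT\BF\|_\lambda\leq C\Big(1+\frac{\lambda^{5/6}\ell^{1/6}+\lambda^{3/4}}{\Phi\,d^{1/2}}\Big)\|\BF\|.
\]
\end{pro}

\begin{proof}
Here $|\langle\hat\BF,\hv\rangle|\leq d^{-1/2}\gamma m$, so \eqref{imag} gives $|\xi|m\leq C\Phi^{-1}d^{-1/2}\gamma$. Since $\gamma(\xi)^2\leq C\ell\|\BF\|^2$, splitting at $|\xi|=1/\ell$ yields
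\[
\int|\xi|^{-\frac13}\gamma^2\,d\xi\leq C\ell^{\frac13}\|\BF\|^2.
\]
These two bounds and \eqref{H2} prove the proposition.
\end{proof}

\section{Existence and uniqueness for the nonlinear problem}\label{secnonlinear}

The gain of a full power of the flux comes from the following estimate.

\begin{lemma}\label{bilinear}
For $\Bv,\Bw\in V$ and $\lambda\geq1$,
\[
[\Bv\cdot\nabla\Bw]\leq C\lambda^{-1}\|\Bv\|_\lambda\|\Bw\|_\lambda.
\]
If $v^\theta=0$, the same bound holds for $\|\Bv\cdot\nabla\Bw\|$.
\end{lemma}

\begin{proof}
For axisymmetric fields,
\[
\Bv\cdot\nabla\Bw=v^r\partial_r\Bw+v^z\partial_z\Bw+\frac{v^\theta w^r}r\Be_\theta-\frac{v^\theta w^\theta}r\Be_r.
\]
We use the inequalities
\begin{equation}\label{holder}
\|f_1f_2\|\leq\sup_r\|f_1(r,\cdot)\|_{L^2(\R)}\big\|\sup_z|f_2|\big\|_B,\qquad
\|f_1f_2\|\leq\|\rho^{-\frac12}f_1\|_{L^\infty}\|\rho^{\frac12}f_2\|.
\end{equation}
The first applies to $v^r\partial_r\Bw$. It also applies to $w^rv^\theta/r$, since $|v^\theta|/r\leq|\nabla\Bv|$. The second applies to $v^z\partial_z\Bw$. In each case one factor is controlled by \eqref{embA} and the other by \eqref{embB}, which gives the required bound.

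For the centrifugal term put $q=\int_r^1v^\theta w^\theta s^{-1}ds$. Then
\[
-r^{-1}v^\theta w^\theta\Be_r=\nabla q-\partial_zq\,\Be_z.
\]
Hardy's inequality
\[
\int_0^1\Big|\int_r^1f(s)\frac{ds}s\Big|^2r\,dr\leq\int_0^1|f|^2r\,dr
\]
shows that $\|\partial_zq\|\leq\|w^\theta\partial_zv^\theta\|+\|v^\theta\partial_zw^\theta\|$. Both terms are bounded in the same way as $v^z\partial_z\Bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Lambda=1+\Phi$. We argue in three steps.

\emph{Step 1. Existence.} By Proposition \ref{prolinear} and Lemma \ref{bilinear}, there are absolute constants $C_1,C_2$ such that
\[
\|\mT\BF\|_\Lambda\leq C_1[\BF],\qquad\|\mT(\Bv\cdot\nabla\Bw)\|_\Lambda\leq C_2\Lambda^{-1}\|\Bv\|_\Lambda\|\Bw\|_\Lambda.
\]
Let $8C_1C_2\varepsilon_0\leq1$. Then $\Bv\mapsto\mT(\BF-\Bv\cdot\nabla\Bv)$ maps the ball
\[
S=\{\Bv\in V:\ \|\Bv\|_\Lambda\leq2C_1\|\BF\|\}
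\]
into itself, with Lipschitz constant at most $1/2$. So \eqref{perturb} has exactly one solution in $S$. Since $|\xi|\delta_\Lambda^2\leq\Lambda^{-1/2}$, the estimate \eqref{scale} and Lemma \ref{lemA2} give
\[
|\xi|\|\hv\|_B\leq C\Lambda^{-\frac12}g_\Lambda,\qquad\|\hat v^r\|_B\leq C|\xi|^{\frac56}m\leq C\Lambda^{-\frac56}g_\Lambda.
\]
Hence this solution satisfies \eqref{mainest}.

\emph{Step 2. An a priori estimate.} Let $\Bv\in V$ be any nonzero solution of \eqref{perturb}. Put
\[
H=\|\Bv\|_{H^2(\Omega)},\qquad G=[\BF-\Bv\cdot\nabla\Bv].
\]
Since $\Bv=\mT(\BF-\Bv\cdot\nabla\Bv)$, we have $0<H\leq CG$. We claim that
\begin{equation}\label{key}
[\Bv\cdot\nabla\Bv]\leq C_3\Lambda^{-1}HG.
\end{equation}
Lemma \ref{bilinear} with $\lambda=1$ gives $[\Bv\cdot\nabla\Bv]\leq CH^2$. This implies \eqref{key} if $\Phi\leq1$, and also if $\Phi>1$ and $\Phi H\leq G$. In the remaining case we choose $\lambda=\Phi H/G>1$. Then \eqref{lambdaest} gives $\|\Bv\|_\lambda\leq CH$, and Lemma \ref{bilinear} yields
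\[
[\Bv\cdot\nabla\Bv]\leq C\lambda^{-1}H^2=C\Phi^{-1}HG.
\]
This proves \eqref{key}.

\emph{Step 3. Uniqueness.} Set $c_0=1/(2C_3)$. If $H\leq c_0\Lambda$, then \eqref{key} gives $G\leq\|\BF\|+G/2$. Hence $\|\Bv\|_\Lambda\leq C_1G\leq2C_1\|\BF\|$. Thus every solution satisfying \eqref{ball} belongs to $S$, and coincides with the solution of Step 1. Finally we decrease $\varepsilon_0$ so that \eqref{assumpF} and \eqref{mainest} imply \eqref{ball}.
\end{proof}

\section{Non-uniqueness for forces proportional to the flux}\label{secnonunique}

After a magnification of order $\Phi^{1/2}$ near the wall, the Hagen-Poiseuille flow becomes a planar Couette flow. We first construct two very different perturbations of the Couette flow which require almost the same force. We then transplant them into the pipe and correct one of them.

\subsection{The planar construction}
Let $X=(X_1,X_2)\in\R^2$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Write $\langle X\rangle=(1+|X|^2)^{1/2}$. The parameter $Y\geq16$ will be the distance from the dipole to the wall. The operators which correspond to the Couette flow $(Y+X_2)\Be_1$ are
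\[
\mathcal L\Ba=-\Delta\Ba+(Y+X_2)\partial_1\Ba+a_2\Be_1,\qquad\mathcal N(\Ba)=\mathcal L\Ba+\Ba\cdot\nabla\Ba.
\]
Put $Q=\{|X_1|\leq Y^2,\ |X_2|\leq Y/2\}$ and
\[
\mathcal M(\Ba)=\|\Ba\|_{L^\infty}+\|\partial_1\Ba\|_{L^2}+\sup_{X_2}\|a_2(\cdot,X_2)\|_{L^2(\R)}+\big\|\sup_{X_1}|\partial_2\Ba|\big\|_{L^2(\R)}.
\]
In this section $C$ is independent of both $Y$ and $\Phi$, while $C_Y$ may depend on $Y$.

\begin{lemma}\label{planar}
There are smooth divergence free fields $\Ba,\Bb$, a function $q\in H^1(\R^2)$ and a field $\BR\in L^2(\R^2)$, all supported in $Q$, such that $\mathcal N(\Bb)-\mathcal N(\Ba)=\nabla q+\BR$ and
\[
\|\BR\|_{L^2}\leq CY^{\frac1{50}},\qquad\mathcal M(\Ba)\leq CY^{\frac1{100}},\qquad|\Bb(0)|>Y.
\]
\end{lemma}

\begin{proof}
We write $\equiv$ for equality modulo gradients of $H^1$ functions supported in $Q$. We write $O(1)$ for a field supported in $Q$ with $L^2$ norm at most $C$. Let $\psi\in H^3$ be supported in $Q$ and let $\Bv=\nabla^\perp\psi$. Direct computation gives
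\begin{align*}
(Y+X_2)\partial_1\Bv+v_2\Be_1&=\nabla\big((Y+X_2)\partial_2\psi-\psi\big)-(Y+X_2)\Delta\psi\,\Be_2,\\
\Bv\cdot\nabla\Bv&=\nabla(|\Bv|^2/2)-\Delta\psi\nabla\psi.
\end{align*}
Hence
\begin{equation}\label{lambform}
\mathcal L\Bv\equiv-\nabla^\perp\Delta\psi-(Y+X_2)\Delta\psi\,\Be_2,\qquad\Bv\cdot\nabla\Bv\equiv-\Delta\psi\nabla\psi.
\end{equation}
Fix $\eta\in C_c^\infty((-\frac14,\frac14))$ equal to $1$ on $[-\frac18,\frac18]$. Put
\[
\eta_1=\eta(|X|/Y),\qquad\eta_2=\eta(X_1/Y^2)\eta(X_2/Y),\qquad A=\{Y/8\leq|X|\leq Y/4\}.
\]

\emph{Step 1. The dipole.} Let $j$ be the first positive zero of the Bessel function $J_1$. Recall that $J_1'(j)=J_0(j)<0$. The stream function of the Lamb-Chaplygin dipole is
\[
\Theta=\frac{2J_1(j|X|)}{jJ_0(j)}\frac{X_2}{|X|}\quad(|X|\leq1),\qquad\Theta=X_2-\frac{X_2}{|X|^2}\quad(|X|\geq1).
\]
On the unit circle both expressions vanish and have radial derivative $2X_2$. Hence $\zeta:=\Delta\Theta$ equals $-j^2\Theta$ in the unit disk and vanishes outside. In particular $\zeta$ is Lipschitz, $\Theta\in H^3_{\rm loc}$, and
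\[
\zeta\nabla\Theta=-\nabla\big(\zeta^2/(2j^2)\big)\equiv0.
\]
Set $\beta=Y\eta_1(\Theta-X_2)$ and $\Bb=\nabla^\perp\beta$. Then $|\Bb|\leq CY$, and $|\Bb(0)|=Y|J_0(j)^{-1}-1|>Y$. Moreover $\Delta\beta=Y\zeta+e$, where $e$ is supported in $A$ and $|e|+Y|\nabla e|\leq CY^{-2}$. Thus $Y\|e\|_{L^2}+\|\nabla e\|_{L^2}\leq C$. On the support of $\zeta$ we have $Y\Be_2+\nabla\beta=Y\nabla\Theta$. By \eqref{lambform}, the terms of order $Y^2$ in $\mathcal N(\Bb)$ add up to $-Y^2\zeta\nabla\Theta\equiv0$, and
\begin{equation}\label{Nb}
\mathcal N(\Bb)\equiv-Y\nabla^\perp\zeta-YX_2\zeta\,\Be_2+O(1).
\end{equation}
The next two steps reproduce these two forces by fields much smaller than $\Bb$.

\emph{Step 2. The force due to the shear.} Let $\alpha_1=\eta_1n$, where
\[
n(X)=\frac1{2\pi}\int\log\frac{|X-X'|}Y\,X_2'\zeta(X')\,dX'.
\]
Since $X_2\zeta$ is Lipschitz with compact support, $n\in H^3_{\rm loc}$ and $|\nabla^ln|\leq C\langle X\rangle^{-l}$ for $l=1,2$. On $A$ we have $|\nabla^ln|\leq CY^{-l}$ for $0\leq l\leq3$. Therefore $|\nabla^l\alpha_1|\leq C\langle X\rangle^{-l}$ for $l=1,2$. Also $\Delta\alpha_1=X_2\zeta+e_1$, where $e_1$ has the same support and bounds as $e$. By \eqref{lambform},
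\begin{equation}\label{La1}
\mathcal L\nabla^\perp\alpha_1\equiv-YX_2\zeta\,\Be_2+O(1),\qquad\mathcal M(\nabla^\perp\alpha_1)\leq C.
\end{equation}

\emph{Step 3. The viscous force.} In this step the hat denotes the Fourier transform on $\R^2$, with variable $k$. The distribution $(\Delta+j^2)\zeta$ is $2j^2X_2$ times arc length on the unit circle. So $\hat\zeta(k)$ is a constant multiple of $k_2J_1(|k|)/\big(|k|(j^2-|k|^2)\big)$. Since $J_1(j)=0$ and $|J_1(t)|\leq Ct\langle t\rangle^{-3/2}$ for $t\geq0$, we get
\[
|\hat\zeta(k)|\leq C|k_2|\langle k\rangle^{-\frac72}.
\]
Define the real function $\sigma$ by $\hat\sigma=-Y\hat\zeta/(iYk_1+|k|^2)$. It solves the Oseen equation $(Y\partial_1-\Delta)\sigma=-Y\zeta$. We need three bounds for $\sigma$. First,
\begin{equation}\label{sig1}
\|\sigma\|_{H^2}^2\leq C\iint\frac{Y^2k_2^2\langle k_2\rangle^{-3}}{(Y|k_1|+k_2^2)^2}\,dk_1dk_2\leq CY.
\end{equation}
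Since $\zeta\in H^1$, it follows that $\sigma\in H^3$.

Second, $\widehat{\partial_1\sigma}=-s\hat\zeta$, where $s=iYk_1/(iYk_1+|k|^2)$ satisfies $|s|\leq1$ and $|k||\partial_{k_2}s|\leq2$. Therefore
\begin{equation}\label{sig2}
\|\partial_1\sigma\|_{H^1}+\|X_2\nabla\partial_1\sigma\|_{L^2}\leq C\big(\|\zeta\|_{H^1}+\|X_2\zeta\|_{H^1}\big)\leq C.
\end{equation}

Third, let $\tau=1/100$. From $Y|k_1|+|k|^2\geq(Y|k_1|)^{1-\tau}|k|^{2\tau}$ we obtain
\[
\langle k\rangle^2|\hat\sigma|\leq CY^\tau|k_1|^{\tau-1}\langle k\rangle^{-\frac12-2\tau}.
\]
We take the $L^2$ norm in $k_2$ and then integrate in $k_1$. By the inequalities of Minkowski and the theorem of Plancherel, for $l=0,1,2$,
\begin{equation}\label{sig3}
\big\|\sup_{X_1}|\nabla^l\sigma|\big\|_{L^2(\R)}\leq CY^\tau\int|k_1|^{\tau-1}\langle k_1\rangle^{-2\tau}dk_1\leq CY^\tau.
\end{equation}

Let $\alpha_2=\eta_2\sigma$. All derivatives of $\eta_2$ of order at most three that contain $\partial_1$ are bounded by $CY^{-2}$, and the others of positive order by $CY^{-1}$. So \eqref{sig1} shows that $\alpha_2$ also satisfies \eqref{sig2} and \eqref{sig3}, and that
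\[
\|(Y\partial_1-\Delta)\alpha_2+Y\zeta\|_{H^1}\leq CY^{-1}\|\sigma\|_{H^2}\leq C.
\]
Consequently
\begin{equation}\label{La2}
\mathcal L\nabla^\perp\alpha_2=\nabla^\perp(Y\partial_1-\Delta)\alpha_2+X_2\partial_1\nabla^\perp\alpha_2-\partial_1\alpha_2\,\Be_1=-Y\nabla^\perp\zeta+O(1).
\end{equation}
By Sobolev's inequality in the variable $X_2$, the bounds \eqref{sig2} and \eqref{sig3} for $\alpha_2$ also give $\mathcal M(\nabla^\perp\alpha_2)\leq CY^\tau$.

\emph{Step 4. Conclusion.} Put $\Ba=\nabla^\perp(\alpha_1+\alpha_2)$. Then $\mathcal M(\Ba)\leq CY^\tau$, and $\|\Ba\cdot\nabla\Ba\|_{L^2}\leq\mathcal M(\Ba)^2\leq CY^{2\tau}$. By \eqref{Nb}, \eqref{La1} and \eqref{La2},
\[
\mathcal N(\Bb)-\mathcal N(\Ba)\equiv-\Ba\cdot\nabla\Ba+O(1).
\]
This is the assertion, except for smoothness. The stream functions lie in $H^3$ and are supported in the interior of $Q$. The quantities $\mathcal N(\Ba),\mathcal N(\Bb)\in L^2$, $\mathcal M(\Ba)$ and $\Bb(0)$ depend continuously on them in $H^3$. A sufficiently fine mollification finishes the proof.
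\end{proof}

\subsection{The two solutions}

\begin{proof}[Proof of Theorem \ref{main2}]
The number $Y$ will be a large absolute constant, and $\Phi_0$ will be chosen after $Y$. Write $N(\Bv)=L\Bv+\Bv\cdot\nabla\Bv$.

\emph{Step 1. Transplantation.} Let $\mu=(4\Phi/\pi)^{1/2}$ and assume $\mu\geq3Y$. Put
\[
X_1=\mu z,\qquad X_2=\mu(1-r)-Y.
\]
Then $\bar U=\mu(Y+X_2)-(Y+X_2)^2/2$. The rectangle $Q$ corresponds to a ring $\tilde Q\subset\Omega$ of volume at most $C_Y\mu^{-2}$, in which
\begin{equation}\label{ring}
r\geq\frac12,\qquad|z|\leq\frac{Y^2}\mu,\qquad\frac Y{2\mu}\leq\rho\leq\frac{3Y}\mu.
\end{equation}
For a planar field $\BG$ supported in $Q$, let $\BG^\sharp=G_1(X)\Be_z-G_2(X)\Be_r$. Then $\|\BG^\sharp\|\leq C\mu^{-1}\|\BG\|_{L^2(\R^2)}$, and $(\nabla q)^\sharp$ is a gradient. With the fields of Lemma \ref{planar}, define
\[
\tilde\Ba=\frac\mu r\Ba^\sharp,\qquad\tilde\Bb=\frac\mu r\Bb^\sharp,\qquad\BF=N(\tilde\Bb).
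\]
The fields $\tilde\Ba,\tilde\Bb$ are smooth, divergence free, without swirl and supported in $\tilde Q$. So $\BF\in C_c^\infty(\Omega)$, $F^\theta=0$, and $\Bu_2=\bBU+\tilde\Bb$ solves \eqref{NS}. By scaling,
\begin{equation}\label{size}
\|\BF\|+\|L\tilde\Ba\|+\|L\tilde\Bb\|\leq C_Y\Phi.
\end{equation}

In $\tilde Q$ we have $|r^{-1}-1|\leq C_Y\mu^{-1}$, and the terms due to the curvature of the wall or of the profile contain one power of $\mu$ less than the leading terms. Hence
\[
|N(\tilde\Ba)-\mu^3\mathcal N(\Ba)^\sharp|+|N(\tilde\Bb)-\mu^3\mathcal N(\Bb)^\sharp|\leq C_Y\mu^2.
\]
These errors have $L^2(\Omega)$ norm at most $C_Y\mu$. Therefore, if $\Phi\geq\Phi_0(Y)$,
\begin{equation}\label{mismatch}
\BF-N(\tilde\Ba)=\nabla\tilde q+\tilde\BR,\qquad\|\tilde\BR\|\leq CY^{\frac1{50}}\Phi,
\end{equation}
where $\tilde\BR$ is axisymmetric, has no azimuthal component, and is supported in $\tilde Q$. The bound for $\mathcal M(\Ba)$ becomes
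\begin{equation}\label{abounds}
\begin{aligned}
\sup_r\|\tilde a^r(r,\cdot)\|_{L^2(\R)}&\leq CY^{\frac1{100}}\Phi^{\frac14},\\
\|\tilde\Ba\|_{L^\infty}+\|\partial_z\tilde\Ba\|&\leq CY^{\frac1{100}}\Phi^{\frac12},\\
\|\rho^{-\frac12}\tilde\Ba\|_{L^\infty}+\big\|\sup_z|\partial_r\tilde\Ba|\big\|_B&\leq CY^{\frac1{100}}\Phi^{\frac34}.
\end{aligned}
\end{equation}

\emph{Step 2. Correction of $\tilde\Ba$.} By \eqref{mismatch}, the field $\Bu_1=\bBU+\tilde\Ba+\Bw$ solves \eqref{NS} provided that
\begin{equation}\label{fixed}
\Bw=\mT\big(\tilde\BR-\tilde\Ba\cdot\nabla\Bw-\Bw\cdot\nabla\tilde\Ba-\Bw\cdot\nabla\Bw\big).
\end{equation}
We solve this equation among fields $\Bw\in V$ without swirl, a class preserved by the right-hand side. We use the norm $\|\cdot\|_\lambda$ with
\[
\lambda=K\Phi,\qquad K=Y^{\frac15}.
\]
Proposition \ref{prointerior}, with $\ell=Y^2/\mu$ and $d=Y/(2\mu)$, gives
\begin{equation}\label{gain}
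\|\mT\BG\|_\lambda\leq C\|\BG\|\qquad\text{if }\BG\text{ is supported in }\tilde Q.
\end{equation}
In particular $\|\mT\tilde\BR\|_\lambda\leq C_4Y^{1/50}\Phi$ with an absolute constant $C_4$.

The linear terms in \eqref{fixed} are supported in $\tilde Q$ and equal
\[
\tilde a^r\partial_r\Bw+\tilde a^z\partial_z\Bw+w^r\partial_r\tilde\Ba+w^z\partial_z\tilde\Ba.
\]
We estimate the first three by \eqref{holder}, \eqref{abounds}, \eqref{embA} and \eqref{embB}. For the fourth we use \eqref{embC} and \eqref{ring}, which give
\begin{equation}\label{wsup}
\|\Bw\|_{L^\infty(\tilde Q)}\leq C(K\Phi)^{-\frac12}(\log Y)^{\frac12}\|\Bw\|_\lambda.
\end{equation}
Together with \eqref{gain} this yields
\begin{align*}
\|\mT(\tilde\Ba\cdot\nabla\Bw+\Bw\cdot\nabla\tilde\Ba)\|_\lambda
&\leq CY^{\frac1{100}}\big(K^{-\frac14}+K^{-\frac34}+K^{-\frac12}(\log Y)^{\frac12}\big)\|\Bw\|_\lambda\\
&\leq CY^{-\frac1{25}}\|\Bw\|_\lambda.
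\end{align*}
For the quadratic term, \eqref{compare}, Proposition \ref{prolinear} and Lemma \ref{bilinear} give
\[
\|\mT(\Bw_1\cdot\nabla\Bw_2)\|_\lambda\leq CK^{\frac56}\lambda^{-1}\|\Bw_1\|_\lambda\|\Bw_2\|_\lambda=CY^{-\frac1{30}}\Phi^{-1}\|\Bw_1\|_\lambda\|\Bw_2\|_\lambda.
\]
On the ball $\|\Bw\|_\lambda\leq2C_4Y^{1/50}\Phi$, the right-hand side of \eqref{fixed} therefore has Lipschitz constant at most $C(Y^{-1/25}+Y^{1/50-1/30})$. For large $Y$ this is at most $1/2$. Then the ball is mapped into itself, and \eqref{fixed} has a solution in it.

\emph{Step 3. The solutions are different.} On the circle which corresponds to $X=0$, Lemma \ref{planar}, \eqref{abounds} and \eqref{wsup} give
\[
|\tilde\Bb|>\mu Y,\qquad|\tilde\Ba|+|\Bw|\leq C\mu Y^{\frac1{50}}.
\]
We now fix $Y$ so large that Step 2 applies and $CY^{1/50}<Y$ in the last inequality. Then $\Bu_1\neq\Bu_2$. Put $\Bv_0=\tilde\Ba+\Bw$ and $\Bv_1=\tilde\Bb$. Since $\tilde\Ba=\mT L\tilde\Ba$ and $\tilde\Bb=\mT L\tilde\Bb$, Proposition \ref{prolinear}, \eqref{size} and the bound for $\Bw$ show that
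\begin{equation}\label{final}
\|\BF\|+\|\Bv_0\|_\Phi+\|\Bv_1\|_\Phi\leq C_Y\Phi.
\end{equation}
This proves \eqref{twosol}.

\emph{Step 4. Arbitrarily close solutions.} For $0<t<1$ let $\Bv_t=\Bv_0+t\boldsymbol d$, where $\boldsymbol d=\Bv_1-\Bv_0$. Since $N$ is quadratic,
\[
N(\Bv_t)=(1-t)N(\Bv_0)+tN(\Bv_1)-t(1-t)\,\boldsymbol d\cdot\nabla\boldsymbol d.
\]
Hence $\bBU+\Bv_t$ and $\bBU+\Bv_{1-t}$ both solve \eqref{NS} with the force $\BF-t(1-t)\,\boldsymbol d\cdot\nabla\boldsymbol d$. By Lemma \ref{bilinear} and \eqref{final}, this force has $L^2$ norm at most $C_Y\Phi$. The difference of the two solutions is $(1-2t)\boldsymbol d$. It is nonzero for $t\neq1/2$ and tends to zero in $H^2(\Omega)$ as $t\to1/2$.
\end{proof}

\appendix

\section{Two elementary lemmas}\label{app}

Variants of the following inequalities appear in \cite[Appendix A]{WX2}, and the first goes back to \cite{GHM}. We include the short proofs.

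\begin{lemma}\label{lemA1}
For $f\in H^1_0(B)$ one has $\|f\|_B\leq C\|\nabla f\|_B^{1/3}\|\rho^{1/2}f\|_B^{2/3}$.
\end{lemma}

\begin{proof}
For every $d>0$ we have $\|f\|_{L^2(\{\rho<d\})}\leq Cd\|\nabla f\|_B$. This follows by integration along radii if $d\leq1/2$, and from Poincar\'e's inequality otherwise. Hence
\[
\|f\|_B\leq Cd\|\nabla f\|_B+d^{-1/2}\|\rho^{1/2}f\|_B,
\]
and it remains to optimize in $d$.
\end{proof}

\begin{lemma}\label{lemA2}
Let $\Bv\in V$ and $m=\|\rho^{1/2}\hv\|_B$. For almost every $\xi$,
\[
\|\hat v^r\|_B\leq C\min\{|\xi|,|\xi|^{\frac12}\}\,m,\qquad
\sup_r|\hat v^r(r)|^2\leq C\xi^2m^2+C|\xi|^{\frac32}m\|\hv\|_B.
\]
\end{lemma}

\begin{proof}
Let $f=r\hat v^r$. Then $f(1)=0$ and $|f(r)|=O(r)$ as $r\to0$, while $|f'|=|\xi|r|\hat v^z|$ by \eqref{div}. Since $r\log(1/r)\leq\rho$, integration by parts gives
\[
\int_0^1|\hat v^r|^2r\,dr=\int_0^1(|f|^2)'\log\frac1r\,dr\leq2|\xi|\int_0^1\rho|\hat v^r||\hat v^z|\,r\,dr.
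\]
Thus $\|\hat v^r\|_B^2\leq2|\xi|m\|\rho^{1/2}\hat v^r\|_B$. The last factor is at most $\min\{m,\|\hat v^r\|_B\}$, which proves the first inequality. For $r\leq1/2$,
\[
|\hat v^r(r)|\leq\frac{|\xi|}r\int_0^r|\hat v^z|\,s\,ds\leq C|\xi|m.
\]
For $r\geq1/2$, the first inequality yields
\[
|\hat v^r(r)|^2\leq8\int_r^1|f||f'|\,ds\leq C|\xi|\|\hat v^r\|_B\|\hat v^z\|_B\leq C|\xi|^{\frac32}m\|\hv\|_B.\qedhere
\]
\end{proof}

\end{document}
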